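\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

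\begin{document}

\title{Twisted isospectrality, supports and equivalence of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornelissen and Peyerimhoff proved that, under a condition of homological wideness, the multiplicities of zero in the spectra of finitely many twisted Laplacians decide whether two finite Riemannian covers of a developable orbifold are equivalent. We give a short, self-contained proof. The kernels of these Laplacians are spaces of functions on the fundamental group of the orbifold, and we read off equivalence from the supports of the functions. The twists come from one averaging formula. The argument uses no traces, monomial structures or irreducible representations. It includes the prime $2$, and it shows that one equality of multiplicities is enough.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Take two connected closed Riemannian manifolds $M_1$ and $M_2$ that finitely cover the same space. Sunada's construction \cite{Sunada} shows that they can have the same Laplace spectrum without being isometric. Cornelissen and Peyerimhoff \cite{CP,CPbook} found that, under two conditions, Laplacians twisted by flat bundles do tell the covers apart. The purpose of this paper is to give an elementary proof of their theorem.

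\medskip

The \textbf{first condition} asks that the common base be a developable Riemannian orbifold $M_0$, that is, one whose universal cover is a manifold. The two covers then fit into a diagram
\begin{equation}\label{diagram}
\xymatrix@C=6mm@R=5mm{ & M \ar[dl]_{H_1} \ar[dd]^{G} \ar[dr]^{H_2} & \\ M_1 \ar[dr] & & M_2 \ar[dl] \\ & M_0 & }
\end{equation}
of finite Riemannian coverings, in which $M$ is a connected closed manifold and the labelled arrows are Galois with the indicated groups. The covers $M_1$ and $M_2$ are \emph{equivalent} if their fundamental groups are conjugate in that of $M_0$, or, what is the same, if $H_1$ and $H_2$ are conjugate in $G$. Equivalent covers are isometric.

\medskip

The \textbf{second condition} involves a prime $\ell$ that does not divide $|G|$. The action of $G$ on $M$ is \emph{$\F_\ell$-homologically wide} if $\Ho_1(M,\F_\ell)$ has a submodule isomorphic to $\F_\ell[G]$. By Maschke's theorem such a submodule is also a quotient, and it maps onto the permutation module $\F_\ell[G/H_1]$. Hence wideness implies
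\begin{equation}\label{star}\tag{$\ast$}
\F_\ell[G/H_1] \text{ is a quotient of the $\F_\ell[G]$-module } \Ho_1(M,\F_\ell).
\end{equation}

\medskip

For a unitary representation $\rho$ of $\pi_1(M_i)$, let $m_{M_i}(\rho)$ be the multiplicity of zero in the spectrum of the Laplacian on $M_i$ twisted by $\rho$.

\begin{introtheorem}\label{main}
Suppose that, for a prime $\ell$ not dividing $|G|$, the action of $G$ in \eqref{diagram} is $\F_\ell$-homologically wide, or merely satisfies \eqref{star}. Then there are explicit unitary representations $\rho_i$ of $\pi_1(M_i)$, $i=1,2$, with finite image and of dimension $[G:H_2]$, such that $M_1$ and $M_2$ are equivalent Riemannian covers of $M_0$ if and only if $m_{M_1}(\rho_1)=m_{M_2}(\rho_2)$.
\end{introtheorem}

This is the main theorem of \cite{CP}, with one equality in place of at most $2\ell\,|\Hom(H_2,\C^*)|$. The representations are given in Theorem \ref{maindetail}, which also contains the precise criterion of \cite[Theorem 5.4.1]{CP}, there stated for $\ell\ge3$. Two points in that statement need correction, namely the count of characters and the omission of the hypothesis $\ell\nmid|G|$; see \S\ref{corrections}. Numbered references to \cite{CP} are to the version of July 2021.

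\begin{introexample}\label{gassmann}
Let $G=S_6$, with Ga{\ss}mann's subgroups $H_1=\langle(12)(34),(13)(24)\rangle$ and $H_2=\langle(12)(34),(12)(56)\rangle$, be the group of an unramified cover of a surface $M_0$ of genus two. The introduction of \cite{CP} applies the theorem to this example with $\ell=7$ and counts $56$ equalities. Theorem \ref{main} separates the isospectral covers $M_1$ and $M_2$ by a single pair of flat bundles of rank $180$.
\end{introexample}

The proof in \cite{CP} has three steps. First, Frobenius reciprocity and a computation of character norms turn the spectral equalities into an isomorphism of two induced representations. Second, a theorem of de Smit \cite[\S 10]{Lseries} says that a certain representation of a wreath product has only one monomial structure, and this turns the isomorphism into a conjugacy. That theorem rests on a trace estimate and fails for $\ell=2$, where a result of Pintonello \cite{Pintonello} and further equalities are used \cite[Remark 4.3.3]{CP}. Third, the wreath product is realised as a covering group by checking relations between generators and splitting a group extension. The closest later work we know of is by Solomatin \cite[\S 2]{Solomatin}. He reproves and generalises de Smit's theorem by means of Mackey's formula, Frobenius reciprocity and the Clifford correspondence, which gives a more conceptual second step.

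Our proof never passes through an isomorphism of representations. The first two steps are replaced together by Proposition \ref{support}, whose proof is one paragraph: a spectral equality forces two characters, extended by zero, to be the same function, so their domains coincide. The third step becomes formula \eqref{average}. The only outside results used are the Hurewicz theorem, Green's formula and, above, Maschke's theorem.

Several ingredients are borrowed. The wreath product and its character $\Xi$ are de Smit's. The stabiliser condition \eqref{S}, and the fact that it pushes one subgroup into a conjugate of the other, belong to Clifford theory \cite{Clifford}. Solomatin isolates this condition, for the normal core, under the name ``Clifford character'' and uses it in that way, also for $\ell=2$. The function spaces of Section \ref{detecting} are the classical intertwining spaces of Shoda and Mackey \cite{Shoda,Mackey}, and \eqref{average} is the usual transfer argument \cite[III.9--10]{Brown} written out on functions. Our contribution is the direct route from these to the spectral theorem, and the reduction to one equality.

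\section*{``Leitfaden''}

Sections \ref{setup}--\ref{covers} contain the whole proof and are meant to be read in order. Nothing in them depends on Section \ref{examples}.

\section{Covers, homology and twisted Laplacians}\label{setup}

This section translates the hypotheses and the spectral data into statements about groups. All of it is standard.

\subsection{Setup}\label{groups}
Write $M_0=\Gamma_0\backslash\tilde M$, where $\tilde M$ is a connected, simply connected Riemannian manifold and $\Gamma_0$ is a discrete cocompact group of isometries. Then $M_i=\Gamma_i\backslash\tilde M$ for subgroups $\Gamma_1,\Gamma_2$ of finite index that act freely. Fix a normal subgroup $\Gamma$ of finite index in $\Gamma_0$ that lies in $\Gamma_1\cap\Gamma_2$; the kernel of the action on $\Gamma_0/\Gamma_1\sqcup\Gamma_0/\Gamma_2$ is one. We obtain \eqref{diagram} with
\[ M=\Gamma\backslash\tilde M,\qquad G=\Gamma_0/\Gamma,\qquad H_i=\Gamma_i/\Gamma, \]
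and every diagram \eqref{diagram} arises from such a $\Gamma$.

\subsection{First homology}
Put $N=\F_\ell[G/H_1]$, and let $\Gamma_0$ act on $N$ through $G$. The Hurewicz map $\Gamma\to\Ho_1(M,\F_\ell)$ is onto. It sends $\gamma$ to the class of the image in $M$ of any path in $\tilde M$ from any point $z$ to $\gamma z$. An element $x\in\Gamma_0$ moves this path to a path from $xz$ to $(x\gamma x^{-1})xz$. So \eqref{star} provides a surjective homomorphism
\begin{equation}\label{psi}
\Psi\colon\Gamma\to N\qquad\text{with}\qquad \Psi(x\gamma x^{-1})=x\Psi(\gamma)\quad(x\in\Gamma_0,\ \gamma\in\Gamma).
\end{equation}

\subsection{The multiplicity of zero}
Let $\rho$ be a unitary representation of $\Gamma_i$ on a finite-dimensional space $V$. The twisted Laplacian on $M_i$ is the Laplacian $\Delta$ of $\tilde M$, acting on the smooth maps $u\colon\tilde M\to V$ with $u(az)=\rho(a)u(z)$ for $a\in\Gamma_i$.

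\begin{lemma}\label{kernel}
The multiplicity $m_{M_i}(\rho)$ is the dimension of the space of $\Gamma_i$-invariant vectors in $V$.
\end{lemma}

\begin{proof}
If $\Delta u=0$, then $\int_{M_i}|du|^2=\int_{M_i}\langle\Delta u,u\rangle=0$, so $u$ is constant. A constant map is equivariant exactly when its value is invariant.
\end{proof}

\section{Detecting conjugacy through supports}\label{detecting}

In this section, a \emph{character} is a homomorphism $\alpha\colon A\to\mathrm U_1(\C)$ whose domain satisfies $\Gamma\subseteq A\subseteq\Gamma_0$. Its \emph{conjugate} by $x\in\Gamma_0$ is the character ${}^x\alpha\colon a\mapsto\alpha(x^{-1}ax)$ of $xAx^{-1}$. In particular, conjugate characters have conjugate domains.

\subsection{Kernels as spaces of functions}
For characters $\alpha$ of $A$ and $\beta$ of $B$, put
\[ K(\beta,\alpha)=\{f\colon\Gamma_0\to\C \ :\ f(bya)=\beta(b)f(y)\alpha(a)\text{ for all } b\in B,\ y\in\Gamma_0,\ a\in A\} \]
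and $k(\beta,\alpha)=\dim K(\beta,\alpha)$. By definition, $\Ind_B^{\Gamma_0}\beta$ is the space of functions $f$ on $\Gamma_0$ with $f(by)=\beta(b)f(y)$, on which $\Gamma_0$ acts by right translation. Thus $K(\beta,\alpha)$ is the space of invariant vectors of $\bar\alpha\otimes\Res_A\Ind_B^{\Gamma_0}\beta$. For $A=\Gamma_i$, Lemma \ref{kernel} gives
\begin{equation}\label{mk}
m_{M_i}\bigl(\bar\alpha\otimes\Res_{\Gamma_i}\Ind_B^{\Gamma_0}\beta\bigr)=k(\beta,\alpha).
\end{equation}
We need three properties of these spaces.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The function $\alpha^\circ$ that equals $\alpha$ on $A$ and vanishes elsewhere lies in $K(\alpha,\alpha)$.
\item\label{K2} Conjugating $\alpha$ or $\beta$ does not change $k(\beta,\alpha)$. Indeed, sending $f$ to $y\mapsto f(x^{-1}yz)$ is an isomorphism from $K(\beta,\alpha)$ to $K({}^x\beta,{}^z\alpha)$.
\item\label{K3} If $f\in K(\beta,\alpha)$ and $f(y)\neq0$, then $\beta={}^y\alpha$ on $\Gamma$. Indeed, for $\gamma\in\Gamma$ we have $\beta(\gamma)f(y)=f(\gamma y)=f(y)\alpha(y^{-1}\gamma y)$.
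\end{enumerate}

\subsection{The criterion}

\begin{proposition}\label{support}
Let $\Xi$ be a character of $\Gamma_1$ such that, for $y\in\Gamma_0$,
\begin{equation}\label{S}\tag{S}
{}^y\Xi=\Xi\text{ on }\Gamma\quad\Longrightarrow\quad y\in\Gamma_1.
\end{equation}
Then a character $\chi$ is conjugate to $\Xi$ if and only if $k(\chi,\Xi)=k(\chi,\chi)$.
\end{proposition}

\begin{proof}
The equality is necessary by \ref{K2}. Suppose that it holds. By \ref{K1}, there are $f\in K(\chi,\Xi)$ and $x\in\Gamma_0$ with $f(x)=1$. By \ref{K2}, we may replace $\chi$ by ${}^{x^{-1}}\chi$ and $f$ by $y\mapsto f(xy)$, and so assume that $f(1)=1$. Then $\chi=\Xi$ on $\Gamma$ by \ref{K3}. By \ref{K3} again and \eqref{S}, every function in $K(\chi,\Xi)$ vanishes outside $\Gamma_1$, and is therefore a multiple of $\Xi^\circ$. Hence $f=\Xi^\circ$ and $k(\chi,\chi)=k(\chi,\Xi)=1$. For $b$ in the domain of $\chi$ we have $\Xi^\circ(b)=f(b)=\chi(b)\neq0$, so $\Xi$ extends $\chi$. It follows that $\Xi^\circ$, like $\chi^\circ$, lies on the line $K(\chi,\chi)$. Both functions take the value $1$ at the identity, so $\Xi^\circ=\chi^\circ$. Thus $\chi$ and $\Xi$ have the same domain and are equal.
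\end{proof}

\section{Construction of the twists and proof of the main theorem}\label{covers}

It remains to produce a character that satisfies \eqref{S}, and a candidate for $\chi$.

\subsection{The wreath product by averaging}
Let $\tilde G=N\rtimes G$, with multiplication $(v,g)(v',g')=(v+gv',gg')$, and let $\tilde H_i=N\rtimes H_i$. Write $v_j$ for the coordinate of $v\in N$ at the coset $j\in G/H_1$, so that $(gv)_j=v_{g^{-1}j}$.

\begin{proposition}\label{wreath}
If $\ell\nmid|G|$ and \eqref{star} holds, then the quotient map $\Gamma_0\to G$ lifts to a surjective homomorphism $\pi\colon\Gamma_0\to\tilde G$.
\end{proposition}

\begin{proof}
Take $\Psi$ as in \eqref{psi}. Choose representatives $t$ for $\Gamma_0/\Gamma$, and define $s\colon\Gamma_0\to N$ by $s(t\gamma)=t\Psi(\gamma)$. Then $s(y\gamma)=s(y)+y\Psi(\gamma)$ for all $y\in\Gamma_0$ and $\gamma\in\Gamma$. Hence $s(xy)-xs(y)$ depends only on $x$ and the coset $y\Gamma$, and we may set
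\begin{equation}\label{average}
c(x)=\frac1{|G|}\sum_{y\Gamma\in G}\bigl(s(xy)-xs(y)\bigr).
\end{equation}
Averaging the identity
\[ s(xx'y)-xx's(y)=\bigl(s(xx'y)-xs(x'y)\bigr)+x\bigl(s(x'y)-x's(y)\bigr) \]
gives $c(xx')=c(x)+xc(x')$. So $\pi(x)=(c(x),x\Gamma)$ is a homomorphism. For $x\in\Gamma$, every term of the sum in \eqref{average} equals $y\Psi(y^{-1}xy)=\Psi(x)$. Thus $\pi$ maps $\Gamma$ onto $N$, and is surjective.
\end{proof}

\subsection{Main result}
Put $\zeta=\exp(2\pi\mathrm i/\ell)$, and let $O$ be an orbit of smallest size for the action of $H_2$ on $G/H_1$. Since $H_1$ fixes the trivial coset and $H_2$ preserves $O$, the formulas
\[ \Xi(v,h)=\zeta^{v_{H_1}}\quad(h\in H_1),\qquad\qquad \chi_O(v,h)=\prod_{j\in O}\zeta^{v_j}\quad(h\in H_2) \]
define linear characters of $\tilde H_1$ and $\tilde H_2$. For a linear character $\chi$ of $\tilde H_2$, consider the equalities
\begin{align}
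m_{M_1}\bigl(\bar\Xi\otimes\Res_{\tilde H_1}^{\tilde G}\Ind_{\tilde H_1}^{\tilde G}\Xi\bigr)&=m_{M_2}\bigl(\bar\chi\otimes\Res_{\tilde H_2}^{\tilde G}\Ind_{\tilde H_1}^{\tilde G}\Xi\bigr),\label{E1}\tag{E1}\\
m_{M_1}\bigl(\bar\Xi\otimes\Res_{\tilde H_1}^{\tilde G}\Ind_{\tilde H_2}^{\tilde G}\chi\bigr)&=m_{M_2}\bigl(\bar\chi\otimes\Res_{\tilde H_2}^{\tilde G}\Ind_{\tilde H_2}^{\tilde G}\chi\bigr),\label{E2}\tag{E2}
\end{align}
where representations of $\tilde H_i$ are pulled back to $\Gamma_i$ along $\pi$. Both representations in \eqref{E2} have dimension $[G:H_2]$.

\begin{theorem}\label{maindetail}
Let the connected closed manifolds $M_1$ and $M_2$ be finite Riemannian covers of a developable Riemannian orbifold $M_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The covers fit into a diagram \eqref{diagram}.
\end{enumerate}
Fix any such diagram, and suppose that \eqref{star} holds for a prime $\ell$ not dividing $|G|$.
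\begin{enumerate}[label=\textup{(\roman*)},resume]
\item There is a Galois Riemannian cover $M'\to M_0$ with group $\tilde G$ such that $M=N\backslash M'$ and $M_i=\tilde H_i\backslash M'$.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_1$ and $M_2$ are equivalent Riemannian covers of $M_0$;
\item some linear character $\chi$ of $\tilde H_2$ satisfies \eqref{E1} and \eqref{E2};
\item the character $\chi=\chi_O$ satisfies \eqref{E2}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) was shown in \S\ref{groups}. For (ii), take $M'=(\ker\pi)\backslash\tilde M$, and note that $\Gamma=\pi^{-1}(N)$ and $\Gamma_i=\pi^{-1}(\tilde H_i)$.

For (iii), regard $\Xi$ and $\chi$ as characters of $\Gamma_1$ and $\Gamma_2$. The functions that make up their induced representations factor through $\pi$, so induction commutes with pull-back. By \eqref{mk}, the equalities \eqref{E1} and \eqref{E2} therefore read
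\[ k(\Xi,\Xi)=k(\Xi,\chi)\qquad\text{and}\qquad k(\chi,\Xi)=k(\chi,\chi). \]
A character is unchanged under conjugation by an element of its domain. So ${}^x\Xi$ depends only on $g=x\Gamma$, and we may compute it with $\pi(x)=(0,g)$. This gives
\begin{equation}\label{conj}
{}^x\Xi(v,h)=\Xi(g^{-1}v,g^{-1}hg)=\zeta^{v_{gH_1}}\qquad(v\in N,\ h\in gH_1g^{-1}).
\end{equation}
Distinct cosets give distinct coordinates on $N=\pi(\Gamma)$, so $\Xi$ satisfies \eqref{S}.

If (b) or (c) holds, then $\chi$ is conjugate to $\Xi$ by Proposition \ref{support}. Hence $\Gamma_2$ is conjugate to $\Gamma_1$, which is (a).

If (a) holds, then $H_2$ fixes a coset, so $O=\{gH_1\}$ for some $g$. This means that $H_2\subseteq gH_1g^{-1}$, and equality holds because $|H_2|=|H_1|$. By \eqref{conj}, $\chi_O$ is a conjugate of $\Xi$. By \ref{K2}, it satisfies both equalities, which gives (b) and (c).
\end{proof}

Theorem \ref{main} is the equivalence of (a) and (c), with $\rho_1$ and $\rho_2$ the two representations in \eqref{E2} for $\chi=\chi_O$.

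\section{Examples and complements concerning the main result}\label{examples}

We compare Theorem \ref{maindetail} with the statement in \cite{CP}, and then remove the choice of $O$ for covers of equal degree.

\subsection{The number of twists and the choice of prime}\label{corrections}
A linear character of $\tilde H_2=N\rtimes H_2$ is the product of an $H_2$-invariant character of $N$ and a character of $H_2$. Hence there are $\ell^r|H_2^{\ab}|$ of them, where $r$ is the number of orbits of $H_2$ on $G/H_1$. The number $\ell|H_2^{\ab}|$ given in \cite[Proposition 4.3.2 and Theorem 5.4.1]{CP} is correct only for $r=1$. So the bound of $2\ell|H_2^{\ab}|$ equalities does not follow by running through all $\chi$ in (b). It does follow from (c).

\begin{example}
In Example \ref{gassmann}, the non-trivial elements of $H_1$ and $H_2$ are double transpositions, with centralisers of order $16$ in $S_6$. Each fixes $16\cdot3/4=12$ of the $180$ cosets of $H_1$. Thus $r=(180+3\cdot12)/4=54$, and $\tilde H_2$ has $4\cdot7^{54}$ linear characters. Only one of them has to be tested.
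\end{example}

The hypothesis $\ell\nmid|G|$ appears in the introduction of \cite{CP} and is used in the proof there, but it is not repeated in \cite[Theorem 5.4.1]{CP}. It cannot simply be dropped from (ii).

\begin{example}
Let $M_0=M_1=\R/\Z$ and $M=M_2=\R/\ell\Z$. Then $G=H_1=\Z/\ell\Z$, and \eqref{star} holds with $N=\F_\ell$. But $\tilde G=(\Z/\ell\Z)^2$ is not a quotient of $\Gamma_0=\Z$.
\end{example}

Our proof uses this hypothesis only to construct $\pi$. So (iii) holds for every prime $\ell$ for which the cover in (ii) exists.

\subsection{A twist that requires no choice of orbit}
The orbit $O$ is found from the action of $H_2$ on $G/H_1$, which also shows directly whether the subgroups are conjugate. Like the original result, Theorem \ref{maindetail} expresses a finite group-theoretical question in spectral terms. For covers of equal degree, one can avoid selecting an orbit at the cost of a larger rank.

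\begin{proposition}
Under the hypotheses of Theorem \ref{maindetail}, let $R_i$ be the direct sum of all linear characters of $\tilde H_i$. Then
\[ m_{M_i}\bigl(R_i\otimes\Res_{\tilde H_i}^{\tilde G}\Ind_{\tilde H_1}^{\tilde G}\Xi\bigr) \]
is the number of cosets of $H_1$ in $G$ fixed by $H_i$. If $|H_1|=|H_2|$, then the covers are equivalent if and only if this multiplicity is the same for $i=1$ and $i=2$.
\end{proposition}

\begin{proof}
By \eqref{mk}, the multiplicity is the sum of $k(\Xi,\chi)$ over the linear characters $\chi$ of $\tilde H_i$. By \ref{K3} and \eqref{S}, all functions in $K(\Xi,\chi)$ are supported on one coset $\Gamma_1y$, so $k(\Xi,\chi)\le1$. If $k(\Xi,\chi)=1$, then $\Gamma_1y\Gamma_i=\Gamma_1y$ and $\chi(b)=\Xi(yby^{-1})$ for $b\in\Gamma_i$. Conversely, for every coset with $\Gamma_1y\Gamma_i=\Gamma_1y$, this formula defines a character $\chi$ of $\tilde H_i$, and $z\mapsto\Xi^\circ(zy^{-1})$ lies in $K(\Xi,\chi)$. This proves the count. Finally, $H_1$ fixes at least one coset, conjugate subgroups fix equally many, and a subgroup of order $|H_1|$ that fixes a coset is conjugate to $H_1$.
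\end{proof}

\end{document}
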